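# An exact master stability function for time-varying higher-order structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The master stability function decides the synchronization of a static network of any size through a problem of the size of one oscillator. On time-varying hypergraphs this reduction has so far required fast switching or commuting Laplacians. We show that it holds in general once the question is asked for all hypergraphs whose Laplacians stay in given spectral windows. The largest transverse Lyapunov exponent in such a class equals the value of a convex problem for matrices of the size of one oscillator. This holds for periodic or chaotic dynamics, arbitrary non-invasive couplings, directed or undirected interactions of any order, and arbitrary time dependence. It remains true when only non-negative weights are allowed. For Stuart–Landau oscillators we compute the exponent explicitly and exhibit a window in which every static or commuting network synchronizes, while a rotating triangle does not. For Lorenz oscillators we show that time variation of undirected structures reproduces every instability of the complex master stability function in the corresponding discs.

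## I. Introduction

Whether identical oscillators can sustain a common motion depends both on their dynamics and on the structure that couples them. For static networks the Master Stability Function (MSF) separates these two ingredients [1]. It is computed once, from a single unit, and then applies to networks of every size.

Many interactions change in time, and the separation is then lost. The review [2] lists necessary and sufficient conditions at arbitrary switching rates among the open problems. Many interactions also involve groups of units, which brings in one Laplacian for each group size [3,4]. Three routes have been followed. Averaging handles fast switching on networks [5], on simplicial complexes [6] and, most recently, on balanced directed hypergraphs [7]. At finite rates, a low-dimensional MSF is available if the Laplacians share an eigenbasis [8,9]. Finally, Anwar, Ghosh and Carletti [10], extending [11], allow arbitrary time dependence by projecting on the moving eigenbasis, under natural coupling or regular topology. Their modes remain coupled, so the resulting system is as large as the network and must be integrated anew for each hypergraph. In their three-node examples, time variation favors synchronization.

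Conditions valid for arbitrary time dependence also exist, but they are only known to be sufficient. They come from common Lyapunov functions [12,13] or, for distributed algorithms, from size-independent semidefinite programs whose tightness has been observed numerically [14,15]. In robust control, scaling tests of this kind are known to be exact for time-invariant plants perturbed by operators on infinite-dimensional spaces [16–18]. Such perturbations are not finite networks, and those results do not cover the linearization along a chaotic orbit.

In this work we obtain a criterion that is exact and independent of the network size, with none of the above restrictions on couplings, topology or switching. We determine the largest exponent compatible with given bounds on the Laplacians, and we construct hypergraphs that realize it. No criterion using only those bounds can therefore be better. The key fact is that the covariances of the perturbation generated by all such hypergraphs form a convex set, up to closure. We borrow the description of matrices by Gram inequalities from [15,19], and the use of covariances and conic duality from [16,20]. To our knowledge, the resulting exact MSF and its realization with non-negative weights are new.

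## II. The model

We consider $n$ units $x_i\in\mathbb R^m$ evolving according to

$$
\dot x_i=f(x_i)+\sum_{d=1}^D\sum_{j_1,\dots,j_d}A^{(d)}_{ij_1\dots j_d}(t)\,g^{(d)}(x_i,x_{j_1},\dots,x_{j_d}).\tag{1}
$$

The functions $f$ and $g^{(d)}$ are $C^2$, and the couplings are non-invasive: $g^{(d)}(x,\dots,x)=0$ for all $x$. The weights are bounded measurable functions of time and vanish when two indices coincide. Each order $d$ is declared either *undirected*, if $A^{(d)}$ is fully symmetric, or *directed*, if only symmetry in $j_1,\dots,j_d$ is required. The Laplacian $L_d$ has zero row sums and off-diagonal entries $(L_d)_{ij}=-\sum_{j_2,\dots,j_d}A^{(d)}_{ijj_2\dots j_d}$. This sign is opposite to that of [10].

Fix a bounded orbit $s(t)$ of $\dot s=f(s)$. Let $F(t)$ be the Jacobian of $f$ along it, and let $H_d(t)$ be the sum of the Jacobians of $g^{(d)}$ with respect to its last $d$ arguments. By non-invasiveness, the Jacobian with respect to the first argument is $-H_d$. The matrix $\Delta$ with columns $\delta x_i$ thus obeys $\dot\Delta=F\Delta-\sum_dH_d\Delta L_d^\top$ to first order.

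Let the columns of $Q$ be an orthonormal basis of $(1,\dots,1)^\perp$, and put $X=\Delta Q$ and $M_d=Q^\top L_dQ$. The Frobenius norm $|X|$ is the distance from the synchronous manifold. Since $L_d$ has zero row sums,

$$
\dot X=FX-\sum_dH_dXM_d^\top .\tag{2}
$$

We denote by $\Phi(T)$ the propagator of (2) from time $0$ to $T$, and by $\lambda_\perp=\limsup_{T\to\infty}T^{-1}\ln\|\Phi(T)\|$ the largest transverse exponent.

Given bounded measurable functions $c_d(t)$ and $r_d(t)\ge0$, we call a hypergraph *admissible* if

$$
\|M_d(t)-c_d(t)I\|\le r_d(t)\qquad\text{for all }d,t,\tag{3}
$$

in spectral norm. For an undirected order, (3) says that the transverse eigenvalues lie in the window $[a_d,b_d]=[c_d-r_d,\,c_d+r_d]$. The eigenvectors may move arbitrarily.

Writing $M_d^\top=c_dI-r_dK_d$ and $F_c=F-\sum_dc_dH_d$, we obtain

$$
\dot X=F_cX+\sum_dr_dH_dXK_d,\qquad \|K_d(t)\|\le1,\tag{4}
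$$

with $K_d$ symmetric for undirected orders. Below, $\operatorname{He}B=B+B^\top$, the symbol $\preceq$ is the semidefinite order, and $C$ denotes constants independent of time.

### A. Covariance of the perturbation

The $m\times m$ matrices $S=XX^\top$ and $W_d=XK_dX^\top$ satisfy

$$
\dot S=\operatorname{He}\Big(F_cS+\sum_dr_dH_dW_d\Big),\qquad (S,W_d)\in\mathcal C_d .\tag{5}
$$

Here $\mathcal C_d$ is the closed convex cone of pairs with $\begin{pmatrix}S&W\\W^\top&S\end{pmatrix}\succeq0$, subject in addition to $W=W^\top$ if the order is undirected. The next two lemmas justify the constraint and show that nothing is lost in passing from (4) to (5).

**Lemma 1** (cf. [15,19]). *Let $S=XX^\top$. Then $(S,W)\in\mathcal C_d$ if and only if $W=XKX^\top$ with $\|K\|\le1$, where $K$ is symmetric if the order is undirected.*

*Proof.* The block matrix is positive semidefinite exactly when $|u^\top Wv|\le|X^\top u||X^\top v|$ for all $u,v$. This holds if $W=XKX^\top$. Conversely, it implies that $W$ and $W^\top$ vanish on $\ker S$. With the pseudoinverse $X^+$, the matrix $K=X^+WX^{+\top}$ then satisfies $XKX^\top=W$. It is a contraction because $X^\top X^{+\top}$ is an orthogonal projection. ∎

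**Lemma 2.** *Every solution of (5) with $S(t)\succ0$ comes from a solution of (4) with $m\times m$ matrices $X$ and $K_d$.*

*Proof.* Put $G=F_c+\sum_dr_dH_dW_dS^{-1}$ and solve $\dot X=GX$ with $X(0)=S(0)^{1/2}$. Both $S$ and $XX^\top$ solve $\dot Y=GY+YG^\top$ with the same initial value, so they coincide. By Lemma 1, $K_d=X^{-1}W_dX^{-\top}$ is a contraction of the right type. Since $XK_d=W_dS^{-1}X$, equation (4) holds. ∎

Equation (5) does not contain $n$, and positive combinations of its solutions are again solutions.

### B. The temporal Master Stability Function

For symmetric $Z$, write $Z\rhd_dB$ if $\operatorname{tr}ZS\ge2\operatorname{tr}BW$ for all $(S,W)\in\mathcal C_d$. Taking $W=0$ shows that this implies $Z\succeq0$. The relation is a linear matrix inequality:

$$
\begin{aligned}
&\text{undirected:}&&Z\succeq\pm\operatorname{He}B;\\
&\text{directed:}&&Z=Y+Y'\ \text{ for some }\ \begin{pmatrix}Y&B\\B^\top&Y'\end{pmatrix}\succeq0 .
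\end{aligned}\tag{6}
$$

The first line holds because the undirected cone consists of the pairs $(U+V,U-V)$ with $U,V\succeq0$. The second holds because a positive functional on a subspace of symmetric matrices containing the identity extends to a positive functional on all of them. The first line is the matrix-cube relaxation of [21].

A *certificate* on $[0,T]$ consists of symmetric $m\times m$ matrices $P(t)$, absolutely continuous, and $Z_d(t)$, integrable, such that almost everywhere

$$
\dot P+\operatorname{He}(PF_c)+\sum_dZ_d\preceq0,\qquad Z_d\rhd_dr_dPH_d,\qquad P(T)=I.\tag{7}
$$

Since $Z_d\succeq0$, the form $x^\top Px$ does not increase along $\dot x=F_cx$, and hence $P(t)\succ0$. We define

$$
\mathcal G(T)=\inf_{(7)}\|P(0)\|,\qquad \Lambda=\limsup_{T\to\infty}\frac{\ln\mathcal G(T)}{2T}.\tag{8}
$$

The minimization is convex. If all $r_d$ vanish, the best choice is $Z_d=0$, and $\Lambda$ is the classical MSF. For a single undirected order, (7) reduces to

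$$
\dot P+\operatorname{He}\big(P(F-\mu H)\big)\preceq0\qquad\text{for }\mu=a\text{ and }\mu=b,
$$

so only the two ends of the window matter. Natural coupling and regular topology [10] both reduce (2) to a single order.

Let $n_0=\max(m+1,D+3)$, or $n_0=m+1$ if $D=1$.

**Theorem 1.**

1. *Every admissible hypergraph, of any size, satisfies $\|\Phi(T)\|^2\le\mathcal G(T)$ for all $T$. Hence $\lambda_\perp\le\Lambda$.*
2. *Let $n\ge n_0$ and allow real weights. Then the supremum of $\|\Phi(T)\|^2$ over admissible hypergraphs equals $\mathcal G(T)$. Moreover, a single admissible hypergraph satisfies $\|\Phi(T)\|^2\ge\mathcal G(T)/[C(1+T)^2]$ for all $T$, and so has $\lambda_\perp=\Lambda$.*
3. *If $c_d\ge r_d$ for all $d$ and $t$, then for every $\varepsilon>0$ some finite admissible hypergraph with non-negative weights has $\lambda_\perp\ge\Lambda-\varepsilon$.*

*Proof.* Let $v(T)$ be the supremum of $\operatorname{tr}S(T)$ over solutions of (5) with $\operatorname{tr}S(0)=1$. By (5) and (7),

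$$
\frac{d}{dt}\operatorname{tr}PS\le-\sum_d\big(\operatorname{tr}Z_dS-2r_d\operatorname{tr}PH_dW_d\big)\le0 .
$$

Thus $\|\Phi(T)\|^2\le v(T)\le\mathcal G(T)$, which proves part 1. Appendix A 1 shows that in fact $v(T)=\mathcal G(T)$.

Let $S^0\succ0$ be the solution with all $W_d=0$ and $S^0(0)=I$. For any solution $S$, Lemma 2 applies to $S+\epsilon S^0$. We pad the resulting $X$ and $K_d$ with zeros to reach $n-1$ columns. By Appendix B 1, the corresponding $M_d$ come from a hypergraph. Letting $\epsilon\to0$ proves the first claim of part 2.

For each integer $k\ge1$, choose a solution $S^k$ with $\operatorname{tr}S^k(0)=1$ and $\operatorname{tr}S^k(k)\ge v(k)/2$, continued with $W_d=0$ after time $k$. Every solution obeys $|W_d|\le C\operatorname{tr}S$, and hence $|\operatorname{tr}\dot S|\le C\operatorname{tr}S$. Therefore

$$
S=S^0+\sum_{k\ge1}k^{-2}S^k
$$

converges locally uniformly, together with the corresponding $W_d$, to a positive definite solution. Taking $k=\lceil T\rceil$ gives $\operatorname{tr}S(T)\ge v(T)/[C(1+T)^2]$. Lemma 2 now yields the second claim.

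For part 3, let $\Lambda_\delta$ be the value of (8) for the radii $(1-\delta)r_d$. The previous step provides an $m\times m$ solution of (4) with $\|K_d\|\le1-\delta$ and growth rate $\Lambda_\delta$. Appendix B 2 embeds it exactly in an admissible hypergraph with non-negative weights. Appendix B 3 shows that $\Lambda_\delta\to\Lambda$ as $\delta\to0$. ∎

Thus $\Lambda<0$ is necessary and sufficient for all admissible hypergraphs to have negative exponents bounded away from zero. If $\Lambda>0$, one of them is unstable.

The criterion also controls the nonlinear system. Suppose the windows are constant and the time-$T$ flow $\varphi_T$ of $f$ maps a compact set $\Gamma$ into its interior. Suppose further that $\mathcal G(T)\le\vartheta^2<1$ for all orbits starting in $\Gamma$. Fix an admissible hypergraph, and let $\bar x_k$ and $e_k$ be the mean state and the distance from synchrony at time $kT$. If $\bar x_k\in\Gamma$ and $e_k$ is small, Taylor expansion about the orbit of $\bar x_k$ gives

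$$
e_{k+1}\le\vartheta e_k+Ce_k^2,\qquad \bar x_{k+1}=\varphi_T(\bar x_k)+O(e_k)\in\Gamma .
$$

By induction, (1) synchronizes exponentially from all nearby initial data.

### C. Rotating hypergraphs

In [10,11], constant eigenvalues and uniformly rotating eigenvectors were assumed for convenience. For constant coefficients, this family turns out to contain the worst case. The proof is in Appendix A 2.

**Theorem 2.** *Let $F,H_d,c_d,r_d$ be constant. Then $\Lambda$ is the infimum of the $\lambda$ for which there are constant matrices $P\succ0$ and $Z_d$ with*

$$
\operatorname{He}(PF_c)+\sum_dZ_d\preceq2\lambda P,\qquad Z_d\rhd_dr_dPH_d .\tag{9}
$$

*Moreover, there are $k\le m$, an $m\times k$ matrix $X_0$ of rank $k$, a skew-symmetric matrix $\boldsymbol\Omega$ and contractions $K_d$, symmetric for undirected orders, such that*

$$
X(t)=e^{\Lambda t}X_0e^{\boldsymbol\Omega t},\qquad K_d(t)=e^{-\boldsymbol\Omega t}K_de^{\boldsymbol\Omega t}\tag{10}
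$$

*solves (4).*

In this case $\Lambda$ is found by bisection on a linear matrix inequality whose size does not depend on $n$.

## III. Synchronization of Stuart–Landau oscillators on time-varying higher-order networks

Let $f(w)=\sigma w-\beta|w|^2w$ with $\sigma_\Re,\beta_\Re>0$. The limit cycle $w_{LC}$ has squared radius $R^2=\sigma_\Re/\beta_\Re$. We take undirected interactions, constant windows, and

$$
g^{(d)}=\frac{q_d}{d\,R^{2d-2}}\;\bar w_i^{\,d-1}\big(w_{j_1}\cdots w_{j_d}-w_i^d\big),\qquad q_d\in\mathbb C .
$$

The phases of the $q_d$ may differ, and no relation among the Laplacians is assumed.

Set $w=w_{LC}(1+z)$, which changes norms only by a constant factor. The local dynamics linearizes to $\dot z=-\beta R^2(z+\bar z)$, and $H_d$ becomes multiplication by $q_d$. After a constant rotation of the $z$-plane,

$$
F-\sum_d\mu_dH_d=-\Big(\sigma_\Re+\sum_dq_{d,\Re}\,\mu_d\Big)I+B(V),\qquad B(V)=\begin{pmatrix}0&\kappa+V\\ \kappa-V&0\end{pmatrix},
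$$

where $\kappa=|\beta|R^2$ and $V=V(\mu)=\beta_\Im R^2+\sum_dq_{d,\Im}\,\mu_d$.

### A. The exponent in closed form

We claim that

$$
\Lambda=-\sigma_\Re+\inf_{\theta\in\mathbb R}\ \max_{\mu_d\in\{a_d,b_d\}}\Big(\big|\kappa\cosh\theta-V(\mu)\sinh\theta\big|-\sum_dq_{d,\Re}\,\mu_d\Big).\tag{11}
$$

By (6), inequality (9) implies $\operatorname{He}(P(F-\sum_d\mu_dH_d))\preceq2\lambda P$ at each vertex $\mu$ of the box of windows. For $P=\begin{pmatrix}p&u\\u&p'\end{pmatrix}$, the eigenvalues of $\frac12P^{-1}\operatorname{He}(PB)$ are the two square roots of

$$
\kappa^2-V^2+\frac{[p(\kappa+V)-p'(\kappa-V)]^2}{4(pp'-u^2)} .
$$

For every $V$ this is smallest at $u=0$. There it equals $(\kappa\cosh\theta-V\sinh\theta)^2$, with $e^{2\theta}=p'/p$. This proves "$\ge$" in (11).

Conversely, take $P$ diagonal and pass to coordinates in which $P=I$. The matrices $\operatorname{He}F_c$ and $\operatorname{He}H_d$ are then combinations of $I$ and $\begin{pmatrix}0&1\\1&0\end{pmatrix}$, so they commute. With $Z_d=r_d|\operatorname{He}H_d|$, inequality (9) is equivalent to the vertex inequalities. This proves "$\le$".

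For reactive couplings, $q_{d,\Re}=0$, the infimum is explicit. Let $V$ range over $[V_-,V_+]=[V_c-V_r,V_c+V_r]$, where we may assume $V_c\ge0$ by the symmetry $\theta\to-\theta$. Then

$$
\Lambda+\sigma_\Re=\begin{cases}
\kappa, & V_-\le0,\\[2pt]
\sqrt{\kappa^2-V_-^2}, & V_->0,\ V_-V_c\le\kappa^2,\\[2pt]
\kappa V_r\big/\sqrt{V_c^2-\kappa^2}, & V_-V_c>\kappa^2 .
\end{cases}\tag{12}
$$

Indeed, the function to be minimized is $|\kappa\cosh\theta-V_c\sinh\theta|+V_r|\sinh\theta|$, which is at least $\kappa$ for $\theta\le0$. In the first case it is at least $\kappa$ everywhere. Otherwise, for $\theta\ge0$, it is the maximum of $\kappa\cosh\theta-V_-\sinh\theta$ and $V_+\sinh\theta-\kappa\cosh\theta$. It decreases until $\tanh\theta=\min(V_-/\kappa,\kappa/V_c)$ and increases afterwards.

A static mode has exponent $-\sigma_\Re+\Re\sqrt{\kappa^2-V^2}$. The first two lines of (12) are therefore the worst static values. The third is strictly larger when $V_r>0$, because

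$$
\kappa^2V_r^2-(\kappa^2-V_-^2)(V_c^2-\kappa^2)=(V_-V_c-\kappa^2)^2 .
$$

Time variation thus worsens the worst case exactly when $V_r>0$ and $V_-V_c>\kappa^2$.

### B. An instability invisible to averaging and to commuting networks

Take $D=1$, $\sigma_\Re=1$, $\beta=1+3i$, $q_1=i$ and the window $[4,12]$. Then $\kappa=\sqrt{10}$ and $V\in[7,15]$. Every admissible static network has exponent $-1$, and so does the time average of every admissible network. Yet (12) gives

$$
\Lambda=-1+\sqrt{160/111}\approx0.20 .
$$

*Commuting networks are all stable.* In a fixed eigenbasis each mode has its own $V(t)\in[7,15]$. With polar coordinates $(\varrho,\phi)$ and $\psi=\pi/2-2\phi$,

$$
\frac{d\ln\varrho}{dt}=\kappa\cos\psi-1,\qquad \dot\psi=2(V-\kappa\sin\psi)\ge2(7-\kappa)>0 .
$$

The gain over one turn of $\psi$ is largest if $V=7$ for $|\psi|<\psi_0=\arctan3$ and $V=15$ elsewhere. We integrate the cosine term exactly. For the other term we use Jensen's inequality, since $\sin\psi$ has zero mean on both arcs. Twice the gain is then at most

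$$
\ln\frac{10}{4}-\ln\frac{18}{12}-\frac{2\psi_0}{7}-\frac{2\pi-2\psi_0}{15}<0.52-0.60<0,
$$

where we used $\psi_0>1.2$. Each turn takes a bounded time, so every mode decays exponentially.

*A rotating triangle is extremal.* Consider three nodes with the non-negative weights

$$
A_{jk}(t)=\tfrac83\Big[1-\cos\big(2\Omega t-\tfrac{2\pi}3(j+k)\big)\Big].
$$

The transverse eigenvalues are $4$ and $12$, and the eigenvectors rotate at angular velocity $\Omega$, as in [10]. In the rotating basis the system is autonomous. Its eigenvalues are $-1+\gamma$, where

$$
0=\det\big[(B(15)-\gamma)(B(7)-\gamma)+\Omega^2\big]=(\gamma^2+\Omega^2-95)^2+444\gamma^2-640 .
$$

At $\gamma=1$ the right-hand side equals $(\Omega^2-94)^2-196$. Hence there is a root $\gamma>1$, and synchronization is unstable, whenever $80<\Omega^2<108$. For $\Omega^2=95-160/111$ the number $\gamma=\sqrt{160/111}$ is a root, so the triangle attains $\Lambda$.

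The enhancement of synchronization observed in [10] is therefore not a general property, even within the rotating family used there.

## IV. Synchronization of Lorenz systems on time-varying higher-order networks

In the Lorenz example of [10], links couple the $y$ variables linearly and triangles couple the $x$ variables through $x_j^2x_k-x_i^3$. Hence $H_1=e_2e_2^\top$ and $H_2=3x^2e_1e_1^\top$ have rank at most one.

For complex $\mu_d$, let $\mathrm{MSF}(\mu)$ be the largest exponent of $\dot\xi=(F-\sum_d\mu_dH_d)\xi$. Non-real values normally occur only for directed structures.

**Corollary.** *Suppose that each $H_d(t)$ has rank at most one and that the windows are constant. Then $\Lambda$ is the same for undirected and directed hypergraphs, and*

$$
\Lambda\ge\sup\{\mathrm{MSF}(\mu):\ \mu_d\in\mathbb C,\ |\mu_d-c_d|\le r_d\}.\tag{13}
$$

*Equality holds if $D=1$ and $F,H_1$ are constant.*

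*Proof.* For $H_d=uv^\top$ we have

$$
\operatorname{tr}(PH_dXKX^\top)=(X^\top v)^\top K(X^\top Pu).
$$

Its maximum over contractions is $|X^\top v||X^\top Pu|$, and a reflection attains it. By Lemma 1, the two versions of (7) coincide. In the directed class we may take for $M_d$ the real $2\times2$ matrix of multiplication by $\mu_d$, which gives (13).

For the last claim, (10) gives $(F_c-\Lambda)X_0+r\,uv^\top X_0K=X_0\boldsymbol\Omega$. Diagonalize $\boldsymbol\Omega$ by a unitary matrix $U$, with eigenvalues $i\omega_j$. Let $\xi_j\ne0$ be the columns of $X_0U$, and let $\eta_j$ be the entries of $v^\top X_0KU$. Since $\sum_j|\eta_j|^2\le\sum_j|v^\top\xi_j|^2$, some $j$ has $\eta_j=\zeta\,v^\top\xi_j$ with $|\zeta|\le1$. Then $(F_c+r\zeta H_1)\xi_j=(\Lambda+i\omega_j)\xi_j$. ∎

The equality case is the network form of the classical link between the circle criterion and the complex stability radius [22]. Inequality (13) also holds on chaotic orbits. If the complex MSF is positive anywhere in the discs built on non-negative windows, then some *undirected* hypergraph with non-negative weights and eigenvalues in those windows is unstable.

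Upper bounds follow from any certificate. As an illustration, we use a diagonal metric of the kind employed in [12], at the standard parameters $(10,28,8/3)$. The attractor lies in the cylinder $y^2+(z-28)^2\le R_L^2=\frac{16}{15}28^2$, because

$$
\tfrac{d}{dt}\big[y^2+(z-28)^2\big]\le2\big[R_L^2-y^2-(z-28)^2\big].
$$

Take $P=\operatorname{diag}(h/10,1,1)$ and $Z_d=2r_dPH_d$, and assume $a_2\ge0$ and $a_1>5/3$. The matrix $\operatorname{He}(PF_c)+Z_1+Z_2$ is negative definite provided

$$
\frac{(h+28-z)^2}{4(1+a_1)}+\frac{3y^2}{32}<h .
$$

By the Cauchy–Schwarz inequality, the left-hand side is at most $h^2/[4(a_1-5/3)]+3R_L^2/32$. Choosing $h=2(a_1-5/3)$ gives $\Lambda<0$ whenever $a_1>5/3+392/5\approx80.07$. This holds on every orbit of the attractor, for any non-negative undirected three-body weights and any time dependence. No bound valid on every orbit can be below $27$, since the equilibrium at the origin is transversally unstable for $a_1<27$.

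## V. Conclusions

We have extended the MSF from single eigenvalues to spectral windows. The extension gives exactly the largest transverse exponent over all time-varying hypergraphs in those windows, through a convex problem of the size of one oscillator. It needs no fast switching, commutation, natural coupling, regular topology or balance. For constant coefficients the worst hypergraph rotates rigidly, and for Stuart–Landau oscillators the exponent is explicit.

The result concerns a class of hypergraphs, and a particular member may be stable although $\Lambda>0$. With non-negative weights, the size required by our construction grows as $\Lambda$ is approached. The worst case at fixed size with non-negative weights remains open, as does the opposite question of how much time variation can help.

## Appendix A: Duality

### 1. Proof that $\mathcal G(T)\le v(T)$

We relax (5) as follows. Choose $S(0)\succeq0$ of trace one, and square-integrable pairs $(S_d,W_d)$ with values in $\mathcal C_d$. Let $S$ solve the differential equation in (5), and put $E_d=S_d-S$. The set $\mathcal A\subset L^2\times\mathbb R$ of all resulting pairs $(E,y)$ with $y\le\operatorname{tr}S(T)$ is convex.

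For $\epsilon>0$, the point $(0,v+\epsilon)$ is not in the closure of $\mathcal A$. Suppose that a sequence in $\mathcal A$ converged to it. Since $|W_d|\le C(|S|+|E_d|)$, Grönwall's inequality bounds $S$ uniformly and $(S_d,W_d)$ in $L^2$. Along a subsequence, $S(0)$ converges and $(S_d,W_d)$ converges weakly. The limit takes values in $\mathcal C_d$, because closed convex sets are weakly closed. By variation of constants, $S(t)$ converges boundedly for every $t$. The limit thus has $S_d=S$ and solves (5) with $\operatorname{tr}S(T)\ge v+\epsilon$, a contradiction.

We separate this point strictly from $\mathcal A$. The coefficient of $y$ in the separating functional is positive, since $\mathcal A$ contains points $(0,y)$ with $y\le v$. We obtain symmetric $Z_d\in L^2$ such that every relaxed trajectory satisfies

$$
\operatorname{tr}S(T)-\sum_d\int_0^T\operatorname{tr}Z_d(S_d-S)\,dt\le v+\epsilon .
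$$

Define $P$ by $\dot P+\operatorname{He}(PF_c)+\sum_dZ_d=0$ and $P(T)=I$. Integrating the derivative of $\operatorname{tr}PS$ turns the inequality into

$$
\operatorname{tr}P(0)S(0)-\sum_d\int_0^T\big(\operatorname{tr}Z_dS_d-2r_d\operatorname{tr}PH_dW_d\big)\,dt\le v+\epsilon .
$$

Taking $(S_d,W_d)=0$ gives $P(0)\preceq(v+\epsilon)I$. Next take arbitrarily large multiples of an element of $\mathcal C_d$, supported on an arbitrary measurable set of times. Letting this element run through a countable dense subset gives $Z_d\rhd_dr_dPH_d$ almost everywhere. So $(P,Z)$ is a certificate, and $\mathcal G(T)\le v+\epsilon$. ∎

### 2. Proof of Theorem 2

Let $\lambda_*$ be the infimum defined by (9). A solution of (9) gives $\frac{d}{dt}\operatorname{tr}PS\le2\lambda\operatorname{tr}PS$, so $\Lambda\le\lambda_*$.

For $0<\epsilon\le1$, minimize $\lambda$ subject to $P\succeq0$, $\operatorname{tr}P=1$, $Z_d\rhd_dr_dPH_d$ and

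$$
\mathcal R_\lambda(P,Z):=2\lambda P-\operatorname{He}(PF_c)-\sum_dZ_d-\epsilon(\operatorname{tr}P)I\succeq0 .
$$

The choice $P=I/m$, $Z_d=CI$ is feasible for some $\lambda$ independent of $\epsilon$. Taking traces bounds $\lambda$ from below, and bounds the $Z_d\succeq0$ in terms of $\lambda$. The minimum $\lambda_\epsilon$ is therefore attained, and it is bounded uniformly in $\epsilon$. If $Pu=0$, then $0\le u^\top\mathcal R_\lambda u\le-\epsilon|u|^2$. Hence $P\succ0$ and $\lambda_\epsilon\ge\lambda_*$.

Consider the linear map

$$
(P',Z')\mapsto\big(\mathcal R_{\lambda_\epsilon}(P',Z'),\ (Z'_d,\,r_dP'H_d)_{d}\big)
$$

on all symmetric matrices. Let $\mathcal K$ be the product of the semidefinite cone and the cones $\{(Z,B):Z\rhd_dB\}$. It has nonempty interior, and the range of the map misses that interior. Otherwise, adding a small multiple of such a $(P',Z')$ to the minimizer and renormalizing would allow $\lambda_\epsilon$ to be lowered.

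By separation, there are $S\succeq0$ and $(S_d,W_d)\in\mathcal C_d$, not all zero, such that for all $(P',Z')$

$$
\operatorname{tr}S\,\mathcal R_{\lambda_\epsilon}(P',Z')+\sum_d\big(\operatorname{tr}Z_d'S_d-2r_d\operatorname{tr}P'H_dW_d\big)=0 .
$$

The coefficient of $Z_d'$ gives $S_d=S$, so $S\ne0$ and we can normalize $\operatorname{tr}S=1$. The coefficient of $P'$ gives

$$
\operatorname{He}\Big(F_cS+\sum_dr_dH_dW_d\Big)+\epsilon I=2\lambda_\epsilon S .
$$

Letting $\epsilon\to0$ along a subsequence, we obtain the same equation with $\epsilon=0$ and some $\lambda\ge\lambda_*$.

Write $S=X_0X_0^\top$ with $X_0$ of full column rank, and $W_d=X_0K_dX_0^\top$ by Lemma 1. The matrix

$$
N=F_cX_0+\sum_dr_dH_dX_0K_d-\lambda X_0
$$

satisfies $NX_0^\top+X_0N^\top=0$. As in [20], multiplying on the right by $X_0^{+\top}$ gives $N=X_0\boldsymbol\Omega$ for some $\boldsymbol\Omega$. Substituting back shows that $\boldsymbol\Omega$ is skew-symmetric. Then (10), with $\lambda$ in place of $\Lambda$, solves (4). Hence $\Lambda\ge\lambda\ge\lambda_*\ge\Lambda$. ∎

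## Appendix B: Structure of the extremal hypergraphs

### 1. Real weights

We use the following theorem [23]: for $t\le k\le N-t$, the inclusion matrix of the $t$-subsets in the $k$-subsets of an $N$-set has rank $\binom Nt$.

With $(t,k,N)=(2,d+1,n)$, it shows that for $n\ge d+3$ every symmetric matrix with zero row sums is the Laplacian of an undirected tensor of order $d$. Applied to each row with $(t,k,N)=(1,d,n-1)$, it gives the corresponding statement for directed tensors. For $d=1$ no condition is needed. A fixed linear right inverse, applied to $QM_d(t)Q^\top$, gives bounded measurable weights.

### 2. Non-negative weights

**Lemma 3.** *For each $\delta\in(0,1)$ there are $n$ and an $n\times m$ matrix $\iota$, with orthonormal columns orthogonal to $(1,\dots,1)$, that have the following property. For each order $d$ and each $K$ with $\|K\|\le1-\delta$, symmetric if the order is undirected, there is a non-negative tensor of the required type, depending continuously on $K$, whose Laplacian satisfies*

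$$
\|I-\hat L\|\le1,\qquad \hat L\iota=\iota(I-K^\top).\tag{B1}
$$

*Proof.* Fix an integer $k\ge D+1$, and let $dz$ be the uniform probability measure on the unit sphere of $\mathbb R^m$. Put $\chi(u)=C_k(1+u)^k$, normalized so that $\int\chi(p\cdot z)\,dz=1$ for unit vectors $p$. By symmetry, $\int\chi(p\cdot z)\,z\,dz=\rho p$ for some number $\rho$. Moreover $\rho\to1$ as $k\to\infty$, because the density concentrates at $p$.

By [24], there are unit vectors $p_1,\dots,p_\nu$ whose average agrees with $\int dz$ on all polynomials of degree at most $k+1$. For $m=1$, take $\pm1$. In particular, for every unit vector $z$,

$$
\frac1\nu\sum_i\chi(p_i\cdot z)=1,\qquad \frac1\nu\sum_i\chi(p_i\cdot z)\,p_i=\rho z .\tag{B2}
$$

The nodes are the $n=k\nu$ pairs $(i,\ell)$ with $\ell=1,\dots,k$. Row $(i,\ell)$ of $\iota$ is $\sqrt{m/n}\,p_i^\top$. Since $\sum_ip_i=0$ and $\nu^{-1}\sum_ip_ip_i^\top=I/m$, the columns of $\iota$ are as required.

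Let $O$ be an orthogonal matrix, symmetric in the undirected case, and define

$$
\begin{aligned}
&\text{directed:}&&\phi_i(z)=\chi(p_i\cdot z),\qquad \psi_i(z)=\chi(p_i\cdot Oz);\\
&\text{undirected:}&&\phi_i(z)=\psi_i(z)=\tfrac12\big[\chi(p_i\cdot z)+\chi(p_i\cdot Oz)\big].
\end{aligned}
$$

By (B2), the matrix $\mathsf T_{ij}=\nu^{-1}\int\phi_i\psi_j\,dz$ is doubly stochastic.

Give the tuple of nodes $(i_0,\ell_0),\dots,(i_d,\ell_d)$ a weight proportional to $\int\phi_{i_0}\psi_{i_1}\cdots\psi_{i_d}\,dz$ if the $\ell$'s are all distinct, and weight zero otherwise. This tensor is non-negative and has the required symmetry. We sum over the last $d-1$ nodes using (B2). With a suitable proportionality constant, the Laplacian is

$$
L^\circ=I-\mathsf T\otimes\frac{J_k-I_k}{k-1},
$$

where $J_k$ is the $k\times k$ matrix of ones.

In the directed case, $I-L^\circ$ is doubly stochastic and so has norm at most one. Also $\sum_j\mathsf T_{ij}p_j=\rho^2Op_i$. Thus $\hat L=L^\circ$ satisfies (B1) with $K=\rho^2O$.

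In the undirected case, $\mathsf T$ is a Gram matrix, so its eigenvalues $\tau$ lie in $[0,1]$. The eigenvalues of $L^\circ$ are $1-\tau$ and $1+\tau/(k-1)$. Hence $\hat L=2(1-1/k)L^\circ$ has its spectrum in $[0,2]$. Since $(I+O)/2$ is a projection, $\sum_j\mathsf T_{ij}p_j=\rho^2\frac{I+O}2p_i$. Thus (B1) holds with

$$
K=(1-1/k)\rho^2\,O+\big[1-(1-1/k)(2-\rho^2)\big]I .
$$

In both cases we have realized $K=u_kO+v_kI$, with $u_k\to1$ and $v_k\to0$. The realizable matrices $K$ form a convex set. Contractions are convex combinations of orthogonal matrices, and symmetric contractions are convex combinations of symmetric orthogonal matrices. So for large $k$, every $K$ of the required type with $\|K\|\le1-\delta/2$ is realizable.

Finally, choose a polytope lying between the balls of radii $1-\delta$ and $1-\delta/2$. Triangulate it, choose a tensor at each vertex, and interpolate linearly. This makes the tensor continuous in $K$. ∎

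Now let $X(t)$ be an $m\times m$ solution of (4) with $\|K_d(t)\|\le1-\delta$. The matrix $I-J_n/n$ is the Laplacian of a complete hypergraph of any order $d\le D$ with uniform positive weights. Therefore, if $c_d\ge r_d$,

$$
L_d(t)=(c_d-r_d)(I-J_n/n)+r_d\,\hat L\big(K_d(t)\big)
$$

is the Laplacian of a tensor with non-negative weights. By (B1) it satisfies (3), and $L_d\iota=\iota(c_dI-r_dK_d^\top)$. Hence $\Delta=X\iota^\top$ is an exact solution of the linearized equations, with $|\Delta Q|=|X|$.

### 3. Narrowing the windows

Let $(P,Z)$ be a certificate for the radii $(1-\delta)r_d$. Put $\zeta=\operatorname{tr}(P^{-1}\sum_dZ_d)$, so that $\sum_dZ_d\preceq\zeta P$. Multiplying (7) by $P^{-1}$ and taking the trace gives

$$
\frac{d}{dt}\ln\det P+2\operatorname{tr}F_c+\zeta\le0,\qquad\text{and hence}\qquad\int_0^T\zeta\,dt\le m\ln\|P(0)\|+2CT .
$$

Set $\delta'=\delta/(1-\delta)$ and $e(t)=\exp\big(\delta'\int_t^T\zeta\big)$. Then $\tilde P=eP$ and $\tilde Z_d=(1+\delta')eZ_d$ satisfy $\tilde Z_d\rhd_dr_d\tilde PH_d$, and

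$$
\dot{\tilde P}+\operatorname{He}(\tilde PF_c)+\sum_d\tilde Z_d\preceq e\,\delta'\Big(\sum_dZ_d-\zeta P\Big)\preceq0 .
$$

So $(\tilde P,\tilde Z)$ is a certificate for the full radii, with

$$
\ln\|\tilde P(0)\|\le(1+m\delta')\ln\|P(0)\|+2\delta'CT .
$$

It follows that $\Lambda_\delta\le\Lambda\le(1+m\delta')\Lambda_\delta+C\delta'$, and therefore $\Lambda_\delta\to\Lambda$. ∎

## References

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[2] D. Ghosh, M. Frasca, A. Rizzo, S. Majhi, S. Rakshit, K. Alfaro-Bittner and S. Boccaletti, Phys. Rep. **949**, 1 (2022).

[3] L. V. Gambuzza et al., Nat. Commun. **12**, 1255 (2021).

[4] L. Gallo et al., Commun. Phys. **5**, 263 (2022).

[5] D. J. Stilwell, E. M. Bollt and D. G. Roberson, SIAM J. Appl. Dyn. Syst. **5**, 140 (2006).

[6] M. S. Anwar and D. Ghosh, *Synchronization in temporal simplicial complexes*, arXiv:2212.01081.

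[7] W. Segnou, T. Carletti and D. Ghosh, *Global synchronization in time-varying directed higher-order networks*, arXiv:2610.17150.

[8] Y. Zhang and S. H. Strogatz, *Designing temporal networks that synchronize under resource constraints*, arXiv:2101.02721.

[9] R. Jeter, A. Boateng, M. Porfiri and I. Belykh, *Rate-selective synchronization in switching networks: when timing meets structure*, arXiv:2611.03355.

[10] M. S. Anwar, D. Ghosh and T. Carletti, *Global synchronization on time-varying higher-order structures*, arXiv:2307.04568.

[11] T. Carletti and D. Fanelli, *Theory of synchronisation and pattern formation on time varying networks*, arXiv:2201.02073.

[12] V. N. Belykh, I. V. Belykh and M. Hasler, Physica D **195**, 159 (2004).

[13] C. W. Wu, *Synchronization in Complex Networks of Nonlinear Dynamical Systems* (World Scientific, 2007).

[14] A. Sundararajan, B. Van Scoy and L. Lessard, *Analysis and design of first-order distributed optimization algorithms over time-varying graphs*, arXiv:1907.05448.

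[15] S. Colla and J. M. Hendrickx, *Automatic performance estimation for decentralized optimization*, arXiv:2203.05963.

[16] A. Megretski and S. Treil, J. Math. Syst. Estim. Control **3**, 301 (1993).

[17] G. Meinsma, T. Iwasaki and M. Fu, *When is (D,G)-scaling both necessary and sufficient*, IEEE Trans. Autom. Control **45**, 1755 (2000).

[18] J. A. Ball, G. J. Groenewald and S. ter Horst, *Bounded Real Lemma and structured singular value versus diagonal scaling: the free noncommutative setting*, arXiv:1408.0519.

[19] N. Bousselmi, J. M. Hendrickx and F. Glineur, *Interpolation conditions for linear operators and applications to performance estimation problems*, SIAM J. Optim. **34** (2024).

[20] A. Rantzer, Syst. Control Lett. **28**, 7 (1996).

[21] A. Ben-Tal and A. Nemirovski, SIAM J. Optim. **12**, 811 (2002).

[22] D. Hinrichsen and A. J. Pritchard, *Mathematical Systems Theory I* (Springer, 2005).

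[23] D. H. Gottlieb, Proc. Amer. Math. Soc. **17**, 1233 (1966).

[24] P. D. Seymour and T. Zaslavsky, Adv. Math. **52**, 213 (1984).
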